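\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\conver}{\mathop{\longrightarrow}}
\newcommand{\indist}{\ \conver_{\mathcal D}\ }
\newcommand{\inprob}{\ \conver_{\mathcal P}\ }
\newcommand{\infdd}{\ \conver_{f.d.d.}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Functional Convergence of Heavy-Tailed Linear Processes\\ via an Oscillation Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Balan, Jakubowski and Louhichi on convergence, in the $S$ topology, of partial sums of linear processes with heavy-tailed innovations and summable coefficients. The original proof passes through associated sequences, the $M_1$ limit theorem of Louhichi and Rio and a comparison of the $M_1$ and $S$ topologies. We replace these steps with one elementary inequality for the number of oscillations. No assumption is added, and the argument is the same for all $\alpha\in(0,2)$ and all signs of the coefficients.
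\end{abstract}

\section{Introduction and outline of results}

Consider a \emph{linear process}
\begin{equation}\label{lin}
X_i=\sum_{j\in\Z}c_{i-j}Y_j,\quad i\in\Z,
\end{equation}
in which the innovations $Y_j$ are independent copies of a random variable $Y$, the coefficients $c_j$ are real and the series converges almost surely.

We are interested in heavy-tailed innovations. Thus $\bP(|Y|>x)$ is regularly varying with index $-\alpha$, where $0<\alpha<2$, and $\bP(Y>x)/\bP(|Y|>x)$ has a limit as $x\to\infty$. In addition, $\bE Y=0$ if $\alpha>1$ and $Y$ is symmetric if $\alpha=1$. Choose $a_n>0$ so that
\begin{equation}\label{norm}
n\bP(|Y|>a_n)\to C\in(0,\infty).
\end{equation}
The sequence $\{a_n\}$ is then regularly varying with index $1/\alpha$, and the classical stable limit theorem (see \cite[XVII.5]{Fel71}) gives
\begin{equation}\label{iid}
Z_n(t)=\frac1{a_n}\sum_{i=1}^{[nt]}Y_i\infdd Z(t).
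\end{equation}
Here $Z$ is a non-degenerate strictly $\alpha$-stable L\'evy motion, so that for a complex constant $\kappa$ with $\operatorname{Re}\kappa>0$
\begin{equation}\label{stable}
\bE e^{\ii\theta Z(1)}=\exp(-\kappa\theta^\alpha),\quad\theta\ge0.
\end{equation}

Suppose that the coefficients are summable, and put
\[
A=\sum_jc_j,\qquad B=\sum_j|c_j|<+\infty,\qquad S_n(t)=\frac1{a_n}\sum_{i=1}^{[nt]}X_i .
\]
Under stronger summability assumptions, convergence of such sums to a stable limit goes back to Astrauskas \cite{Ast83} and Davis and Resnick \cite{DaRe85}. The functional problem is more delicate. Avram and Taqqu \cite{AvTa92} showed that two non-zero coefficients already rule out Skorokhod's $J_1$ topology, and they obtained $M_1$-convergence for a class of nonnegative coefficients. Further $M_1$ and $M_2$ results are due to Tyran-Kami\'nska \cite{Tyr10}, Louhichi and Rio \cite{LoRi11} and Basrak and Krizmani\'c \cite{BaKr14}; see \cite{SzWu26} for a recent approach to $M_1$-tightness. For coefficients of both signs, however, convergence may fail in all four topologies of Skorokhod.

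Balan, Jakubowski and Louhichi \cite{BJL16}, continuing their preprint \cite{BJL12}, resolved this difficulty by means of Jakubowski's $S$ topology \cite{Jak97}. Let $T_n$ be defined like $S_n$, with $|c_j|$ in place of $c_j$. Their main theorem states that
\[
T_n(t)\infdd B\cdot Z(t)\quad\text{implies}\quad S_n\indist A\cdot Z\ \text{ on }\big(\D([0,1]),S\big).
\]
They first characterize finite dimensional convergence, using Karamata's theorem, with separate cases for $\alpha$, and the general central limit theorem for triangular arrays. They then split the coefficients into positive and negative parts and apply the theorem of Louhichi and Rio to the two resulting associated sequences. Finally they obtain $M_1$-tightness from Le Cam's theorem and prove that $M_1$-compact sets are $S$-compact. We know of no other proof in this generality.

In the present paper we prove the same theorem directly. Section \ref{secfdd} deals with finite dimensional distributions. It follows the plan of \cite[Section 2]{BJL16}, but needs only a short computation with characteristic functions.

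The main change is in Section \ref{secfun}. Suppose that a step process $W$ is a linear function of the innovations, and that the coefficient of $Y_j$, as a function of time, has total variation $w_j$. We show that the number $N_\eta(W)$ of $\eta$-oscillations satisfies
\[
\bP\big(N_\eta(W)\ge N\big)\le \mathrm{const}\cdot\sum_j\bP\big(w_j|Y|>\eta\sqrt N\big).
\]
The reason is that $W$ is an \emph{average of processes with independent increments}, in each of which every innovation acts at one instant only. The inequality yields both conditions for $S$-tightness at once, without association or the $M_1$ topology.

Section \ref{seccomp} contains two complements, and the Appendix proves a classical estimate for the law of $Y$. Apart from elementary probability, the proof quotes only the facts (\ref{norm})--(\ref{stable}) and Jakubowski's general criterion for convergence in $S$ (Proposition \ref{crit}). The original proof also uses both.

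\medskip
\noindent{\bf Conventions and notations.} As in \cite{BJL16}, the assumptions on $Y$ listed above are called \emph{the usual conditions}. They are in force throughout, as is $B<+\infty$. We write
\[
\varphi(u)=\bE e^{\ii uY},\qquad G(u)=\bP(|uY|>1),\qquad u\in\R.
\]
The function $G$ is even, nondecreasing in $|u|$ and positive for $u\ne0$. By (\ref{norm}) and regular variation,
\begin{equation}\label{G}
nG(u/a_n)\to C|u|^\alpha,\quad u\in\R.
\end{equation}
Lemma \ref{tail} in the Appendix says that
\begin{equation}\label{asym}
-\log|\varphi(u)|\sim\frac{\operatorname{Re}\kappa}{C}\,G(u),\quad\text{as }u\to0,
\end{equation}
and that there is a constant $K$, fixed from now on, such that for all $u\in\R$
\begin{equation}\label{bounds}
|1-\varphi(u)|+\bE\big[(uY)^2\I_{\{|uY|\le1\}}\big]+\big|\bE\big[uY\I_{\{|uY|\le1\}}\big]\big|\le K\,G(u).
\end{equation}
By (\ref{bounds}) and the Three Series Theorem, (\ref{lin}) converges exactly when $\sum_jG(c_j)<+\infty$. This condition does not depend on the signs of the $c_j$, so $T_n$ is well defined whenever $S_n$ is.

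\section{Convergence of finite dimensional distributions}\label{secfdd}

Set
\[
d_{n,j}=\sum_{i=1}^nc_{i-j},\qquad D_{n,j}=\sum_{i=1}^n|c_{i-j}| .
\]
Then $|d_{n,j}|\le D_{n,j}\le B$ and $S_n(1)=a_n^{-1}\sum_jd_{n,j}Y_j$. The following is a form of \cite[Theorem 2.1]{BJL16}. Only its corollary is needed for the main result.

\begin{thm}\label{fdd}
The following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] $S_n(1)\indist A\cdot Z(1)$.
\item[\rm(ii)] $R_n(\theta):=\sum_{j\notin[1,n]}G(\theta d_{n,j}/a_n)\to0$ for every $\theta>0$.
\item[\rm(iii)] $S_n(t)\infdd A\cdot Z(t)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{dom}
If $T_n(1)\indist B\cdot Z(1)$, then $S_n(t)\infdd A\cdot Z(t)$ and
\begin{equation}\label{out}
\sum_{j\notin[1,n]}G(\theta D_{n,j}/a_n)\to0,\quad\theta>0.
\end{equation}
\end{cor}

\begin{proof}[Proof of Corollary \ref{dom}]
The implication (i)$\Rightarrow$(ii) for the coefficients $|c_j|$ gives (\ref{out}). Since $|d_{n,j}|\le D_{n,j}$, statement (ii) holds for the coefficients $c_j$ too, and hence so does (iii).
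\end{proof}

\begin{proof}[Proof of Theorem \ref{fdd}]
We first check that for all $b\in\R$ and $\theta>0$
\begin{equation}\label{in}
\sum_{j=1}^nG\big(\theta(d_{n,j}-b)/a_n\big)\to C\theta^\alpha|A-b|^\alpha .
\end{equation}
Given $\delta>0$, take $m$ with $\sum_{|k|>m}|c_k|\le\delta$. If $m<j\le n-m$, then $|d_{n,j}-A|\le\delta$, so the $j$-th term lies between $G(\theta(|A-b|-\delta)^+/a_n)$ and $G(\theta(|A-b|+\delta)/a_n)$. The other $2m$ terms tend to $0$, because $|d_{n,j}|\le B$. Now (\ref{in}) follows from (\ref{G}) on letting $\delta\to0$.

Assume (i). By independence and (\ref{stable}),
\[
-\sum_{j\in\Z}\log|\varphi(\theta d_{n,j}/a_n)|=-\log\big|\bE e^{\ii\theta S_n(1)}\big|\to\operatorname{Re}\kappa\cdot\theta^\alpha|A|^\alpha .
\]
The arguments of $\varphi$ tend to $0$ uniformly in $j$, so (\ref{asym}) turns this into
\[
\sum_{j\in\Z}G(\theta d_{n,j}/a_n)\to C\theta^\alpha|A|^\alpha .
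\]
Subtracting (\ref{in}) with $b=0$ we obtain (ii).

Assume (ii). We have $|1-\prod_j z_j|\le\sum_j|1-z_j|$ whenever $|z_j|\le1$. Hence, by (\ref{bounds}) and by (\ref{in}) with $b=A$,
\[
\big|1-\bE e^{\ii\theta(S_n(1)-AZ_n(1))}\big|\le K\sum_{j=1}^nG\big(\theta(d_{n,j}-A)/a_n\big)+KR_n(\theta)\to0 .
\]
Thus $S_n(1)-AZ_n(1)\inprob0$. As $a_{[nt]}/a_n\to t^{1/\alpha}$, it follows that for each $t>0$
\[
S_n(t)-AZ_n(t)=\frac{a_{[nt]}}{a_n}\big(S_{[nt]}(1)-AZ_{[nt]}(1)\big)\inprob0 .
\]
Together with (\ref{iid}) this proves (iii). Finally, (iii) contains (i).
\end{proof}

\begin{rem}
The condition in \cite[Theorem 2.1]{BJL16} is $R_n(1)\to0$. It is equivalent to (ii), since $G(\theta u)\sim\theta^\alpha G(u)$ as $u\to0$. Explicit assumptions on the coefficients that imply it are given in \cite[Section 4]{BJL16}.
\end{rem}

\section{Functional convergence}\label{secfun}

\subsection{A criterion for convergence in the $S$ topology}

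Let $\D([0,1])$ be the space of c\`adl\`ag functions on $[0,1]$. A sequence $\{x_n\}$ is $S$-convergent to $x_0$ when, for each $\ve>0$, there are c\`adl\`ag functions $v_n$ of finite variation with $\|x_n-v_n\|_\infty\le\ve$, $n\ge0$, such that $dv_n\to dv_0$ weakly-$*$ as signed measures on $[0,1]$ (with $v_n(0-)=0$). The closed sets of the $S$ topology are the sets closed under this convergence. See \cite{Jak97,Jak18} for its properties.

For $\eta>0$, the \emph{number of $\eta$-oscillations} $N_\eta(x)$ is the largest number of intervals $[s,t]\subset[0,1]$ with disjoint interiors such that $|x(t)-x(s)|>\eta$. All we need to know about $S$ is the following.

\begin{prop}[Proposition 3.1 and Theorems 3.4, 3.5 in \cite{Jak97}]\label{crit}
Let $W_0,W_1,\ldots$ be processes with paths in $\D([0,1])$ such that $W_n(t)\infdd W_0(t)$. Suppose that the sequences of real random variables $\{\|W_n\|_\infty\}$ and $\{N_\eta(W_n)\}$, for each $\eta>0$, are tight. Then $W_n\indist W_0$ on $\big(\D([0,1]),S\big)$.
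\end{prop}

\subsection{An inequality for the number of oscillations}

\begin{prop}\label{osc}
Let $q_{i,j}$, $1\le i\le n$, $j\in\Z$, be real numbers such that the series in
\[
W(t)=\sum_{i=1}^{[nt]}\sum_{j\in\Z}q_{i,j}Y_j,\quad t\in[0,1],
\]
converge almost surely. Put $w_j=\sum_{i=1}^n|q_{i,j}|$ and $K'=1+10K$. Then for every $\eta>0$ and every integer $N\ge1$
\begin{equation}\label{key}
\bP\big(N_\eta(W)\ge N\big)\le K'\sum_{j\in\Z}G\Big(\frac{w_j}{\eta\sqrt N}\Big).
\end{equation}
\end{prop}

We shall deduce this by truncation from a lemma on square integrable variables.

\begin{lem}\label{approx}
Let $\xi_j$, $j\in\Z$, be independent and centered, with $\sigma^2=\sum_j\bE\xi_j^2<+\infty$. Let $b_{i,j}$ be real numbers with $\sum_{i=1}^n|b_{i,j}|\le1$ for each $j$, and set
\[
M_k=\sum_{i=1}^k\sum_{j\in\Z}b_{i,j}\xi_j,\quad 0\le k\le n.
\]
Then for every $\ve>0$ there are random variables $V_0,\ldots,V_n$ such that
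\begin{equation}\label{V}
\max_k|M_k-V_k|\le\ve\ \text{ a.s.},\qquad\bE\sum_{k=1}^n|V_k-V_{k-1}|\le\frac{\sigma^2}{\ve}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{approx}]
Suppose first that for each $j$ at most one $b_{i,j}$ is non-zero. Then the increments $\Delta_k=M_k-M_{k-1}$ are independent and centered, and $\sum_k\bE\Delta_k^2\le\sigma^2$. Let $V_0=0$ and
\[
V_k=\begin{cases}M_k&\text{if }|M_k-V_{k-1}|>\ve,\\ V_{k-1}&\text{otherwise.}\end{cases}
\]
The first inequality in (\ref{V}) is clear. In both cases of the definition,
\[
(M_k-V_k)^2+(V_k-V_{k-1})^2=(M_{k-1}-V_{k-1}+\Delta_k)^2 .
\]
By independence, the right-hand side has expectation $\bE(M_{k-1}-V_{k-1})^2+\bE\Delta_k^2$. Summing over $k$ and telescoping, we get $\bE\sum_k(V_k-V_{k-1})^2\le\sigma^2$. Every non-zero increment of $V$ exceeds $\ve$ in absolute value, so $|V_k-V_{k-1}|\le(V_k-V_{k-1})^2/\ve$ and the second inequality follows.

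The general case is an average of such special cases. For each $j$, independently of everything else, select at most one index from $\{1,\ldots,n\}$, choosing $i$ with probability $|b_{i,j}|$. Put $\beta_{i,j}=\operatorname{sgn}b_{i,j}$ if $i$ is selected and $\beta_{i,j}=0$ otherwise, so that $\bE\beta_{i,j}=b_{i,j}$. Let $M^\beta$ and $V^\beta$ be constructed as above from the array $\beta$. They satisfy (\ref{V}) conditionally on $\beta$, and hence unconditionally.

Let $\mathcal F$ be the $\sigma$-field generated by the $\xi_j$. The series defining $M^\beta_k$ is orthogonal and converges in $L^2$, so $\bE[M_k^\beta\,|\,\mathcal F]=M_k$. By the conditional Jensen inequality, $V_k=\bE[V_k^\beta\,|\,\mathcal F]$ satisfies both parts of (\ref{V}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{osc}]
Multiplying $\eta$ and all $q_{i,j}$ by the same constant, we may assume that $N\eta^2=1$; in particular $\eta\le1$. We may also assume that $L=\sum_jG(w_j)$ is finite. Write
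\[
w_jY_j\I_{\{|w_jY_j|\le1\}}=\xi_j+m_j,
\]
where $m_j$ is the expectation of the left-hand side. By (\ref{bounds}),
\[
\sum_j\bE\xi_j^2\le KL,\qquad\sum_j|m_j|\le KL .
\]
Let $M$ and $V$ be given by Lemma \ref{approx} with $b_{i,j}=q_{i,j}/w_j$ (where $0/0=0$) and $\ve=\eta/4$. The deterministic sequence $\mu_k=\sum_{i=1}^k\sum_jb_{i,j}m_j$ has total variation at most $KL$. Hence the total variation $H$ of the sequence $V_k+\mu_k$ satisfies
\[
\bE H\le 4KL/\eta+KL\le5KL/\eta .
\]

Outside an event of probability at most $L$ we have $|w_jY_j|\le1$ for all $j$. Then $W(k/n)=M_k+\mu_k$, which is within $\eta/4$ of $V_k+\mu_k$ for all $k$. So each $\eta$-oscillation of $W$ contributes at least $\eta/2$ to $H$. By Markov's inequality,
\[
\bP\big(N_\eta(W)\ge N\big)\le L+\bP\big(H\ge N\eta/2\big)\le L+\frac{10KL}{N\eta^2}=K'L.\qedhere
\]
\end{proof}

\begin{rem}
The ingredients of Lemma \ref{approx} are known. Its first step is the stopping argument behind L\'epingle's inequality, in the form used by Pisier and Xu \cite{PiXu88}; see also \cite{LoMi13} on truncated variation. Random series with coefficients of bounded variation were studied in \cite{PiXu87}. Mirek, Stein and Zorin-Kranich \cite{MSZ20} exploit the fact that oscillation counts can be replaced by a convex approximation property such as (\ref{V}), which survives averaging. Representing a point of a convex set as the mean of a random extreme point is familiar from Maurey's empirical method. Our contribution is inequality (\ref{key}) and its use for linear processes.
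\end{rem}

\subsection{The main result}

\begin{thm}[Balan, Jakubowski and Louhichi {\cite[Section 3.4]{BJL16}}]\label{main}
Suppose that the innovations satisfy the usual conditions, the linear process (\ref{lin}) is well defined and $B=\sum_j|c_j|<+\infty$. If $T_n(t)\infdd B\cdot Z(t)$, or just $T_n(1)\indist B\cdot Z(1)$, then
\[
S_n\indist A\cdot Z\quad\text{on }\big(\D([0,1]),S\big).
\]
\end{thm}

\begin{proof}
Corollary \ref{dom} gives $S_n(t)\infdd A\cdot Z(t)$. Apply Proposition \ref{osc} with $q_{i,j}=c_{i-j}/a_n$, so that $W=S_n$ and $w_j=D_{n,j}/a_n\le B/a_n$. Using (\ref{G}) for the terms with $1\le j\le n$ and (\ref{out}) for the others, we obtain
\[
\limsup_{n\to\infty}\bP\big(N_\eta(S_n)\ge N\big)\le K'C\Big(\frac{B}{\eta\sqrt N}\Big)^\alpha .
\]
Letting $N\to\infty$ shows that $\{N_\eta(S_n)\}$ is tight for each $\eta>0$. Since $S_n(0)=0$, the inequality $\|S_n\|_\infty>\eta$ implies $N_\eta(S_n)\ge1$. Taking $N=1$ and letting $\eta\to\infty$ therefore shows that $\{\|S_n\|_\infty\}$ is tight. The theorem follows from Proposition \ref{crit}.
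\end{proof}

\section{Two complements}\label{seccomp}

\subsection{Uniform approximation by finite moving averages}

Let $S_n^{(m)}$ be defined like $S_n$, with coefficients $c_k\I_{\{|k|\le m\}}$, and let $\delta_m=\sum_{|k|>m}|c_k|$.

\begin{cor}\label{unif}
Under the assumptions of Theorem \ref{main}, for all $m\ge0$ and $\eta>0$,
\[
\limsup_{n\to\infty}\bP\big(\|S_n-S_n^{(m)}\|_\infty>\eta\big)\le K'C(\delta_m/\eta)^\alpha .
\]
\end{cor}

\begin{proof}
Apply (\ref{key}) with $N=1$ to $W=S_n-S_n^{(m)}$. Here $w_j\le\min(\delta_m,D_{n,j})/a_n$, and we conclude by (\ref{G}) and (\ref{out}) as before.
\end{proof}

Approximation of this kind is the usual way to pass from finite to infinite order in $M_1$ and $M_2$ limit theorems (see e.g.\ \cite{BaKr14}). Corollary \ref{unif} provides it under the hypothesis of Theorem \ref{main} alone.

\subsection{The assumptions on the innovations}

Tail balance, centering and symmetry enter our proofs only through (\ref{iid}) and (\ref{stable}). All the results therefore hold for every law in the strict domain of attraction of a non-degenerate strictly $\alpha$-stable law, $0<\alpha<2$. For $\alpha=1$ this includes non-symmetric innovations.

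\section{Appendix}

It remains to justify the estimates announced in the Introduction. They are classical (see e.g.\ \cite{Pit68} for the relation between $\varphi$ and the tails of $Y$). We derive them from the stable limit theorem, which avoids any distinction between values of $\alpha$.

\begin{lem}\label{tail}
Relation (\ref{asym}) holds, and so does (\ref{bounds}), with a constant $K$ depending only on the law of $Y$.
\end{lem}

\begin{proof}
By (\ref{iid}) and (\ref{stable}), $\varphi(\theta/a_n)^n\to\exp(-\kappa\theta^\alpha)$ uniformly in $\theta\in[0,2]$. For large $n$ the function $n\log\varphi(\theta/a_n)+\kappa\theta^\alpha$, with the principal logarithm, is continuous on $[0,2]$ and vanishes at $0$. Its exponential tends uniformly to $1$, so the function itself tends uniformly to $0$.

For $u>0$ let $n=n(u)$ be the first index with $ua_n\ge1$. As $u\downarrow0$ we have $n\to\infty$ and $ua_n\to1$, because $a_n/a_{n-1}\to1$. Taking $\theta=ua_n$ gives $n\log\varphi(u)\to-\kappa$. Also $nG(u)\to C$, by (\ref{G}) and the monotonicity of $G$. Hence
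\[
1-\varphi(u)\sim-\log\varphi(u)\sim\frac{\kappa}{C}\,G(u),\quad\text{as }u\downarrow0 .
\]
Taking real parts and using $\varphi(-u)=\overline{\varphi(u)}$, we get (\ref{asym}).

We also see that $|1-\varphi(u)|/G(u)$ is bounded for small $u\neq0$. It is bounded for the remaining $u\ne 0$ as well, since there $G$ is bounded away from $0$. This bounds the first term in (\ref{bounds}), and with it $\bE[1-\cos uY]$ and $|\bE\sin uY|$. The other two terms are now bounded by putting $x=uY$ and taking expectations in
\[
x^2\I_{\{|x|\le1\}}\le3(1-\cos x),\qquad\big|x\I_{\{|x|\le1\}}-\sin x\big|\le x^2\I_{\{|x|\le1\}}+\I_{\{|x|>1\}}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ast83} A. Astrauskas, Limit theorems for sums of linearly generated random variables, \emph{Lithuanian Math. J.} {\bf 23} (1983), 127--134.

\bibitem{AvTa92} F. Avram and M. S. Taqqu, Weak convergence of sums of moving averages in the $\alpha$-stable domain of attraction, \emph{Ann. Probab.} {\bf 20} (1992), 483--503.

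\bibitem{BJL12} R. Balan, A. Jakubowski and S. Louhichi, Functional convergence of linear sequences in a non-Skorokhod topology, arXiv:1209.1147 (2012).

\bibitem{BJL16} R. Balan, A. Jakubowski and S. Louhichi, Functional convergence of linear processes with heavy-tailed innovations, \emph{J. Theoret. Probab.} {\bf 29} (2016), 491--526. Numbering refers to arXiv:1410.3115.

\bibitem{BaKr14} B. Basrak and D. Krizmani\'c, A limit theorem for moving averages in the $\alpha$-stable domain of attraction, \emph{Stochastic Process. Appl.} {\bf 124} (2014), 1070--1083.

\bibitem{DaRe85} R. Davis and S. Resnick, Limit theory for moving averages of random variables with regularly varying tail probabilities, \emph{Ann. Probab.} {\bf 13} (1985), 179--195.

\bibitem{Fel71} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, New York, 1971.

\bibitem{Jak97} A. Jakubowski, A non-Skorohod topology on the Skorohod space, \emph{Electron. J. Probab.} {\bf 2} (1997), no. 4, 1--21.

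\bibitem{Jak18} A. Jakubowski, New characterizations of the $S$ topology on the Skorokhod space, \emph{Electron. Commun. Probab.} {\bf 23} (2018), no. 2, 1--16.

\bibitem{LoMi13} R. M. {\L}ochowski and P. Mi{\l}o\'s, On truncated variation, upward truncated variation and downward truncated variation for diffusions, \emph{Stochastic Process. Appl.} {\bf 123} (2013), 446--474.

\bibitem{LoRi11} S. Louhichi and E. Rio, Functional convergence to stable L\'evy motions for iterated random Lipschitz mappings, \emph{Electron. J. Probab.} {\bf 16} (2011), 2452--2480.

\bibitem{MSZ20} M. Mirek, E. M. Stein and P. Zorin-Kranich, Jump inequalities via real interpolation, \emph{Math. Ann.} {\bf 376} (2020), 797--819.

\bibitem{PiXu87} G. Pisier and Q. Xu, Random series in the real interpolation spaces between the spaces $v_p$, in: \emph{Geometrical Aspects of Functional Analysis}, Lecture Notes in Math. 1267, Springer, 1987, 185--209.

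\bibitem{PiXu88} G. Pisier and Q. Xu, The strong $p$-variation of martingales and orthogonal series, \emph{Probab. Theory Related Fields} {\bf 77} (1988), 497--514.

\bibitem{Pit68} E. J. G. Pitman, On the behaviour of the characteristic function of a probability distribution in the neighbourhood of the origin, \emph{J. Austral. Math. Soc.} {\bf 8} (1968), 423--443.

\bibitem{SzWu26} G. Szymanski and F. Wunderlich, An Aldous-type tightness characterisation for the $M_1$ topology: replacing global modulus control by local control at stopping times, arXiv:2610.27900 (2026).

\bibitem{Tyr10} M. Tyran-Kami\'nska, Functional limit theorems for linear processes in the domain of attraction of stable laws, \emph{Statist. Probab. Lett.} {\bf 80} (2010), 975--981.

\end{thebibliography}

\end{document}
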